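\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\plog}{\mathrm{polylog}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[]{Approaching the Hirsch bound: monotone walks on random polytopes
and average complexity of the simplex method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In practice, the number of pivots of the simplex method is roughly proportional to the
number of equations. For Gaussian linear programs with $d$ variables and $n$
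constraints, the best proven rate has been Borgwardt's $d^{3/2}\sqrt{\log n}$, which is
the true order of the shadow-vertex walk when $n$ is very large.

We show that $d^{1+o(1)}$ pivots suffice. For all $n\ge d^C$ we give a two-phase dual
simplex method that runs in expected polynomial time and, with probability at least
$1-1/d$, reaches the optimum after $d^{1+O(1/\log\log d)}$ strictly improving pivots.
The bound does not depend on $n$, and at least $d$ pivots are needed from the same start.
So the monotone Hirsch bound, which is false in the worst case, has the right exponent here.

The walk is not a shadow. It follows rare long edges, which we assemble from constraints
that play no role in the solution. The pivot rule is global: it computes the optimal basis
first, and then plans a sequence of small faces whose optima lead there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

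\section{Introduction}

From its earliest uses, the simplex method was seen to finish in a number of pivots that is a
small multiple of the number of equations \cite{Dan}. Hirsch's conjecture was the
geometric form of this observation. Probabilistic analysis was developed to explain it, and
has produced polynomial bounds. In the basic Gaussian model it has not come close to a linear one.

A \emph{Gaussian linear program} has the form
\begin{equation*}\tag{LP}
 \text{maximize } \ip{z}{x}\quad\text{subject to } Ax\le\one ,
\end{equation*}
where $z\ne0$ is fixed and the rows $a_1,\dots,a_n$ of $A$ are independent standard
Gaussian vectors in $\R^d$. This is Borgwardt's average-case model. It is also the
smoothed unit program of \cite{ST,Ver} with all centers at the origin.

The \emph{dual simplex method} moves between sets of $d$ constraints whose cone contains $z$,
exchanging one constraint at a time. It is the ordinary simplex method for
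\begin{equation*}\tag{Dual LP}
 \text{minimize } \ip{\one}{y}\quad\text{subject to } A^{\mathsf T}y=z,\quad y\ge0 ,
\end{equation*}
a program with $d$ equations, for which the Hirsch bound is $d$.

The known polynomial bounds in this model come from the shadow-vertex rule. Its walks, primal or dual,
are counted by planar sections of a Gaussian polytope. Borgwardt proved

\begin{theorem}[\cite{B87,B99}]\label{borgwardt}
The section of $\operatorname{conv}(a_1,\dots,a_n)$ by a fixed plane through the origin has
$O(d^2n^{1/(d-1)})$ edges in expectation. If $n$ is large enough in terms of $d$,
this expectation is of order $d^{3/2}\sqrt{\log n}$.
\end{theorem}

Spielman and Teng \cite{ST} extended the polynomial bound to Gaussian perturbations, of
standard deviation $\sigma$, of arbitrary programs. Vershynin \cite{Ver} made the dependence on $n$
polylogarithmic. After \cite{DH,HLZ}, Bach and Huiberts \cite{BH} reached
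$O(\sigma^{-1/2}d^{11/4}\log^{7/4}n)$ pivots for small $\sigma$. All these works follow shadows, so
Theorem~\ref{borgwardt} keeps their method away from a linear bound. The diameter
estimates of \cite{BDGHL,NSS} for random polytopes also rely on shadow bounds.

In a different model, the signs of the inequalities are chosen at random. There the
Phase-II walk has linear expected length \cite{Hai}, and a complete
method makes quadratically many pivots \cite{AM}. However, almost all programs of that model
are infeasible when $n\gg d$.

This raises a question. Is the exponent $3/2$ a feature of Gaussian programs, or only of the
shadow-vertex rule? We show that it belongs to the rule.

\begin{theorem}[Main]\label{main}
There is an absolute constant $C$ such that, for $d\ge C$ and $n\ge d^C$, a two-phase dual
simplex method solves {\rm(LP)} with probability at least $1-1/d$ using at most
$$ d^{\,1+C/\log\log d} $$
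pivots, each of which strictly improves the objective. The method runs in expected
time polynomial in $n$.
\end{theorem}

\noindent Theorem~\ref{main precise} is a more detailed version. We count real arithmetic and
Gaussian sampling at unit cost.

\medskip

The exponent is optimal. Our Phase-I makes no pivots and starts at a typical basis, which is
disjoint from the optimal one, so every rule needs at least $d$ pivots from there.

In the worst case, the monotone Hirsch bound fails \cite{Tod}, and so does the Hirsch bound itself
\cite{San}. A disproof of its polynomial version has recently been reported as well; see the account in
\cite{CW}. Theorem~\ref{main} says that a Gaussian program obeys the monotone
bound, from a typical start, up to a factor $d^{o(1)}$. It also says that such a path can be found efficiently.

The theorem has three limitations. It concerns the average case, and we do not prove a
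smoothed version. It needs $n\ge d^C$, with a large constant that we have not optimized. Finally,
the rule computes the optimal basis before its first pivot. The result therefore determines
how few pivots the simplex method can make, but it does not give a faster solver or explain the
rules used in practice.

\section{Outline of the approach}

This section is motivation only. We work with the polytope
$P=\{y\ge0:\sum y_iu_i=0,\ \sum y_i=1\}$, where the \emph{columns} $u_i$ are Gaussian
vectors in $\R^m$ and $m=d-1$. The objective gives each column a \emph{height}.

\subsection{Selection: long edges from unused columns}
A typical edge of $P$ is short, because one of the many small basic variables soon reaches zero.
To obtain long edges we use the abundance of columns. From a large supply of Gaussian vectors
one can select a vector with a prescribed shift of the mean. A \emph{batch} of $s$ shifted columns,
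taken with equal positive weights, can cancel a residual in dimension somewhat larger than $s$,
and leaves only its own, smaller, noise. This is the successive cancellation used in sparse
regression codes \cite{VST}. The remaining dimensions are \emph{absorbed} by tiny changes of the large basic variables.

\subsection{Recursion: exchanging columns in batches}
To replace $h$ basic columns by $h$ others, we split the task into $R$ rounds. Each round
exchanges $h/R$ of the columns, and it also exchanges one cancelling batch of size $h/R$. These
$2h/R$ columns are first lowered to a much smaller weight, which is done along a long edge.
They are then exchanged recursively. The cost satisfies $T(h)\le R\,T(2h/R)$, which is
$h^{1+o(1)}$ if $R\to\infty$. The recursion stops at polylogarithmic size. Its leaves form a
sequence of approximate solutions leading from the initial basis to the optimal one.

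\subsection{Non-degeneracy: keys}
We must show that true vertices of $P$ lie near these approximate solutions. The
danger is that the cancellations we have arranged create almost null vectors. Each batch therefore
contains a \emph{key}, a column that is present only while the batch is doing its job. An almost null
vector cannot use a batch whose key is absent.

\subsection{Monotonicity: prices and fills}
Each leaf is completed to an exact solution by a set of columns called its \emph{fill}. We
select the fills against explicit dual vectors. As a result, the face spanned by two consecutive
leaves has polylogarithmically many facets, and its optimum uses only columns of the second leaf.
The pivot rule simply optimizes over these faces in turn.

\section{Preliminaries}

\subsection{Notation}
Let $m=d-1$ be large and put $\La=\log m$. The letters $C,c$ denote positive absolute constants, and $X\lesssim Y$
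means $X\le CY$. We write $\poly$ for a quantity that is at most $m^C$, and $\plog$ for one that is at
most $\La^C$.

An event holds \emph{with high probability} (whp) if it fails with probability
at most $m^{-K}$ for every fixed $K$, once $m$ is large. We only ever intersect $\poly$ such events.
A standard normal variable is whp at most $\La^{0.51}$ in absolute value. A $\chi^2$ variable
with $H\ge\La^{1.05}$ degrees of freedom is whp between $H/2$ and $2H$.

For a vector $y$ indexed by columns and a set $T$ of columns, $y_T$ is the restriction of $y$ to $T$,
$y(T)=\sum_{i\in T}y_i$, and $\one_T$ is the indicator vector of $T$.

\subsection{Column geometry}
Rotate and scale so that $z$ is the last coordinate vector, and write $a_i=(u_i,\beta_i)$ with
$u_i\in\R^m$. Let $U$ be the matrix with columns $u_i$. Following Dantzig \cite{Dan}, we consider
$$ \text{maximize }\ip{\beta}{y}\quad\text{over}\quad P=\{y\ge0:\ Uy=0,\ \ip{\one}{y}=1\}. $$
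The map $y\mapsto y/\ip{\beta}{y}$ takes the part of $P$ where $\ip{\beta}{y}>0$ onto the feasible
set of (Dual LP). It preserves vertices and the edges between them, and the dual objective becomes
$1/\ip{\beta}{y}$. So an increasing walk on $P$ that starts at a positive value is a run of the dual
simplex method. Almost surely $P$ is simple and $\beta$ is generic.
The face of $P$ on which $y$ is supported in $T$ is denoted by $P(T)$.

\subsection{Monotone walks on small polytopes}
We use the following weak form of Kalai's subexponential bound \cite{Kal92,Kal97}.

\begin{theorem}\label{kalai}
Let a simple polytope of dimension $D$ be given by $k$ inequalities, and let a generic linear
objective be given. A randomized algorithm finds a monotone path from any given vertex to the optimum,
with expected length and expected time at most $k^{C\sqrt D}$.
\end{theorem}

\subsection{Absorbing Gaussian vectors}

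\begin{lemma}[Absorption]\label{absorb}
Let $G$ be a standard Gaussian matrix with $m$ rows. Let $\K$ be a fixed subspace of
coefficient vectors such that $H:=m-\dim\K\ge\La^{1.05}$.

{\rm(i)} Fix $\nu\in\R^m$. Whp there are vectors $\chi_i\perp\nu$, determined by $G|_\K$, such that
$\|\chi_i\|\lesssim H^{-1/2}$ and $\ip{\chi_i}{G\alpha}=\alpha_i$ for all $\alpha\in\K$.

{\rm(ii)} Let $\xi$ be a centered Gaussian vector with covariance at most $\tau^2I$, independent
of $G|_\K$. Write $\xi=G\alpha+\xi'$ with $\alpha\in\K$ and $\xi'\perp G\K$. Then whp
$$ \|\alpha\|_\infty\lesssim\La^{0.51}\tau H^{-1/2},\qquad \|\xi'\|\lesssim\tau H^{1/2}. $$
\end{lemma}

\begin{proof}
Write the projection of the $i$-th coordinate vector onto $\K$ as $aq$, where $0\le a\le1$ and $q\in\K$ is a unit
vector. Let $g$ be the component of $Gq$ orthogonal to $\nu$ and to $G(\K\cap q^\perp)$. Then
$\|g\|^2$ is a $\chi^2$ variable with at least $H$ degrees of freedom, and $\chi_i=ag/\|g\|^2$ proves (i).
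For $\nu=0$ we have $\chi_i\in G\K$, so $\alpha_i=\ip{\chi_i}{\xi}$ in (ii). The vector
$\xi'$ is the projection of $\xi$ onto an independent subspace of dimension $H$.
\end{proof}

\section{The two ends of the walk: Phase-I and the optimal basis}\label{s:ends}

\subsection{Phase-I}
As in \cite{Ver}, we add constraints that are unlikely to change the solution. Write
$z=\sum_{i\le d}y_ia_i$, and add the constraint vector $-a_i$ whenever $y_i<0$. The vectors
$\operatorname{sign}(y_i)a_i$ form the \emph{initial basis} $B^0$. By symmetry, they are distributed as $d$ independent
Gaussian vectors conditioned to form a feasible basis of (Dual LP).

The next $\lfloor\sqrt n\rfloor$ constraints form the \emph{reservoir}. Let $B^1$ be the
optimal basis for all the remaining constraints, of which there are $n'\ge n/2$.
A further independent Gaussian constraint cuts off this optimum with probability at most $d/(n'+1)$, by
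exchangeability. So, with probability $1-O(d/\sqrt n)$, the basis $B^1$ is optimal for
(LP), with or without the added constraints.

Let $x^0,x^1$ be the vertices of $P$ with supports $B^0,B^1$, rescaled so that their coordinates sum to $m^2$.
The \emph{rank} of a column in $B^0$ or $B^1$ is its position in increasing order of these weights.
We write $x_i$ for the weight of a column $i\in B^0\cup B^1$. We call $x^0$ or $x^1$ \emph{regular} if its
$j$-th smallest coordinate $x_{(j)}$ satisfies
\begin{equation}\label{regular}
 x_{(j)}\gtrsim j\ \ (j\ge\La^{1.05}),\qquad x_{(j)}\lesssim j\ \ (\La^{1.05}\le j\le cm),\qquad
 x_{(d)}\lesssim m\La^2 .
\end{equation}

Define $h\in\R$ and $p\in\R^m$ by $\beta_i=h+\ip{p}{u_i}$ for $i\in B^1$. Replace $\beta_i$ by the \emph{height}
$$ b_i=10\,(\beta_i-\ip{p}{u_i})/h , $$
and then replace $u_i$ by $(I+pp^{\mathsf T})^{1/2}u_i$. This changes neither $P$ nor the order of its vertices.

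\begin{proposition}[Gaussian model]\label{model}
With probability at least $1-m^{-2}$, both $x^0$ and $x^1$ are regular,
$10\sqrt\La\le h\le2\sqrt{\log n}$, and $\|p\|\lesssim1/h$.
Condition on such $h,p,x^0,x^1$, and put $s^2=100(1+\|p\|^2)/h^2$.
There is a fixed vector $\nu$ with $\|\nu\|\lesssim1$ such that the columns are described by the following model,
in which the $g_i$ are independent standard Gaussian vectors.

{\rm(a)} A reservoir column has an independent height $b_i\sim N(0,s^2)$, and $u_i=g_i+b_i\nu$.

{\rm(b)} For $k\in\{0,1\}$ and $i\in B^k$ we have $u_i=g_i+\tilde b_i\nu+x_i\nu^k$, where $\nu^k$ is determined by $Ux^k=0$.
On $B^1$ we have $\tilde b_i=b_i=10$. On $B^0$ the $\tilde b_i$ are independent $N(0,s^2)$ variables, independent of the $g_i$, and
$b_i=\tilde b_i+\zeta x_i$, where whp $|\zeta|\le1/\|x^0\|$.

Precisely, an event of probability $\delta$ in this model has true conditional probability at most $Cm\sqrt\delta$.
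\end{proposition}

\noindent The proof is in Appendix~\ref{a:model}. From now on we work in the model.

Write $u_i=g_i+\mu_i$ for $i\in B^0\cup B^1$. By \eqref{regular} we have $\|x^k\|\gtrsim m^{3/2}$, so
$\|\nu^k\|\lesssim1/m$ whp. Also $s\lesssim\La^{-1/2}$. Hence whp, for each fixed $T\subset B^0$,
\begin{equation}\label{given}
 \|\mu_i\|\lesssim\La^{0.01}(1+x_i/m),\qquad |b_i|\lesssim\La^{0.01},\qquad
 \Big|\sum_{i\in T}x_ib_i\Big|\lesssim\La^{0.01}\|x^0_T\| .
\end{equation}
The restriction of $U_{B^k}$ to $(x^k)^\perp$ is a square Gaussian matrix plus a fixed matrix. The inverse of
such a matrix has norm at least $t$ with probability at most $2.35\sqrt m/t$ \cite{SST}. So, with probability $1-O(m^{-9})$,
\begin{equation}\label{smin}
 \|Ue\|\ge m^{-10}\|e\|\qquad\text{for all } e\in\R^{B^k},\ e\perp x^k,\ k=0,1 .
\end{equation}
We assume \eqref{given} and \eqref{smin}, and we treat the numbers $\tilde b_i$ as fixed.

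\subsection{Selecting columns from the reservoir}
We fix two small parameters $\e=m^{-C_1}$ and $\e'=m^{-C_2}$. The constant $C_1$ is chosen large, then $C_2$, and then
the constant in $n\ge d^C$. No bound denoted by $\poly$ depends on $C_1$ or $C_2$.

\begin{lemma}[Selection]\label{select}
Let $\|\mu\|\le\La^{0.45}$. Let the linear map $M$ multiply a subspace of dimension at most $4$ by $\e$ and
fix its orthogonal complement. Let $\ell$ be an affine function. Consider a random column $u=\mu+Mg$, where $g$ is standard Gaussian,
whose height is uniform in $[\ell(u)-\e',\ell(u)+\e']$. Suppose that whp $|\ell(u)|\le3.4$.
Then a column with this law can be selected from $n^{1/3}$ unused reservoir columns, up to a coupling that succeeds whp.
\end{lemma}

\begin{proof}
Since $s^2\ge25/\log n$, the density of a reservoir height is $\gtrsim n^{-1/4}$ on $[-3.5,3.5]$.
At a point $(u,b)$ drawn from the desired law, the ratio of the desired density to the reservoir density is therefore whp at most
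$$ \frac{Cn^{1/4}}{\e^4\e'}\exp\Big(\ip{Mg}{\mu-b\nu}+\tfrac12\|\mu-b\nu\|^2\Big)\le Z:=\frac{n^{1/4}m}{\e^4\e'} . $$
Accept each candidate with probability $\min(1,\text{ratio}/Z)$. As $n^{1/3}\gg\La^2Z$, some candidate is accepted whp.
\end{proof}

We shall make fewer than $m^2$ selections, so the reservoir is large enough. The parameters of a selection may depend on earlier ones.
We analyze the ideal process, in which each selected column has exactly the desired law.
The letter $g_i$ then denotes its vector $g$. These vectors are independent of one another
and of the $g_i$ with $i\in B^0\cup B^1$. The matrix with all these columns is denoted by $G$.

\section{Exchanging columns in batches: the tree}\label{s:tree}

Put
$$ r=\lceil\La^{0.001}\rceil,\qquad R=2r,\qquad H_l=mr^{-l},\qquad\gamma=\La^{-0.2},\qquad\eta=\La^{-3}. $$
Let $L$ be the largest integer with $H_L\ge\La^{1.1}$. Then $L=O(\La/\log\La)$,
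$H_L\lesssim\La^{1.101}$, and $r^{400}=(1+o(1))\La^{0.4}$.

\subsection{The schedule}
The \emph{nodes} are the pairs $v=(l,j)$ with \emph{level} $0\le l\le L$ and $0\le j<R^l$.
The $k$-th child of $(l,j)$ is $(l+1,Rj+k)$, for $0\le k<R$. The parent of $v$ is denoted by $v^-$, and $v$ counts among its own
ancestors. The distance between $(l,j)$ and $(l,j')$ is $|j-j'|$.

We take the following disjoint sets of labels, to which columns will be attached later:
two sets $O_{\rm root},I_{\rm root}$ of size $\lfloor H_0-H_1\rfloor$, and the \emph{batches} $C_{l,j}$ of size
$\lfloor(H_l-H_{l+1})/2\rfloor$, for $1\le l\le L$ and $-1\le j\le R^l$.

Each node $v$ has a support $S_v$, an outgoing set $O_v$, and an incoming set $I_v$. Put $S_{\rm root}=\emptyset$. Split
$O_v$ into nearly equal parts $O_v^0,\dots,O_v^{R-1}$, and split $I_v$ in the same way.
If $a=(l,j)$ is the $k$-th child of $v$, define
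\begin{gather*}
 O_a=O_v^k\cup C_{l,j-1},\qquad I_a=I_v^k\cup C_{l,j+1},\\
 D_a=\bigcup_{k'<k}I_v^{k'}\cup\bigcup_{k'>k}O_v^{k'},\qquad S_a=S_v\cup D_a\cup C_a .
\end{gather*}

\begin{lemma}\label{schedule}
Let $v$ be a node of level $l$.

{\rm(i)} The sets $S_v,O_v,I_v$ are disjoint. Both $O_v$ and $I_v$ have size $H_l-H_{l+1}+O(1)$, and $|S_v|=m-H_l+O(\La^{1.01})$.

{\rm(ii)} If $v'$ is the next node of the same level, then $S_v\cup I_v=S_{v'}\cup O_{v'}$.

{\rm(iii)} Every label of $S_v$ lies in $C_v$, in a root set, or in a batch within distance $1$ of a proper ancestor of $v$.
\end{lemma}

\begin{proof}
Use induction on $l$. Part (i) holds because $(H_{l-1}-H_l)/R=(H_l-H_{l+1})/2$, so that
$|D_v|+|C_v|=H_{l-1}-H_l+O(R)$. For (ii), if $v$ and $v'$ are the children $k$ and $k+1$ of $a$, both sides equal
$S_a\cup\bigcup_{k'\le k}I_a^{k'}\cup\bigcup_{k'>k}O_a^{k'}\cup C_v\cup C_{v'}$.
If they have different parents $a,a'$, the two sides are $S_a\cup I_a$ and $S_{a'}\cup O_{a'}$, each joined with $C_v\cup C_{v'}$.
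Part (iii) is immediate.
\end{proof}

\subsection{Spines}
The nodes $(l,0)$ form the \emph{left spine}, and the nodes $(l,R^l-1)$ form the \emph{right spine}.
The labels in $O_{\rm root}$, $C_{l,-1}$ and $C_{l,0}$, over all $l$, make up $S_{(L,0)}\cup O_{(L,0)}$.
There are fewer than $d$ of them. Attach columns of $B^0$ to these labels so that each $S_{(l,0)}$ consists of the $|S_{(l,0)}|$
heaviest columns of $B^0$. Thus, up to $O(\La^{1.01})$, the set $S_{(l,0)}$ holds the columns of rank above $H_l$.
Attach columns of $B^1$ to the right spine in the mirror-image way.

No incoming set meets $B^0$. So Lemma~\ref{schedule}(ii) gives
\begin{equation}\label{gone}
 S_v\cap B^0\subset S_{(l,0)}\quad\text{if $v$ has level at least $l$ and does not descend from $(l,0)$,}
\end{equation}
and the mirror-image statement holds for $B^1$.

All other nodes are called \emph{inner}. The highest inner ancestor of an inner node $v$ is its \emph{head}, and the level
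of the head is its \emph{stage} $\sigma(v)$. Nodes of stage $\sigma\ge2$ hang from the left or the right spine. The two spine leaves are given stage $L+1$.
A leaf is \emph{deep} if its stage exceeds $L-400$.

Each inner node $v$ receives one more label, its \emph{key} $k_v$, and we put $C_v^+=C_v\cup\{k_v\}$. Let $W_v$ be $S_v$ together with the keys of all
inner ancestors of $v$. So $k_a\in W_v$ exactly when $a$ is an ancestor of $v$.

\subsection{Weights and heights}
Let $v$ be an inner node of level $l$ and stage $\sigma$, and let it be the $k$-th child of its parent. Put
$$ \omega_v=\gamma^{\,l-\sigma+1}H_{\sigma-1},\qquad
 w_v=\begin{cases}(2-k/R)\,\omega_v&\text{if $\sigma\ge2$ and $v$ hangs from the right spine,}\\
 (1+k/R)\,\omega_v&\text{otherwise.}\end{cases} $$
The \emph{nominal vector} $z_v$ has support $W_v$. It is zero at the root. It is the restriction of $x^0$ or $x^1$ to $S_v$ at the other
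spine nodes. At inner nodes,
$$ z_v=z_{v^-}+\eta\,\omega_v\one_{D_v}+w_v\one_{C_v^+}. $$
The columns of $C_v^+$ are given heights uniform within $\e'$ of $1+k/R$ if $l=1$, and within $\e'$ of $3$ if $l\ge2$.
We draw these heights in advance and treat them as fixed. For these columns we write $\tilde b_i=b_i$.

\subsection{Selecting the batches}
Let $v$ have level $l>400$, and let $a$ be its ancestor of level $l-400$. Let $E_v$ be the intersection of the sets $S_{a'}$ over all
nodes $a'$ within distance $1$ of $a$. Let $\K_v$ be the space of vectors supported in $E_v$ that are orthogonal to the indicator
of every batch and to
$$ \one_{B^0},\quad\one_{B^1},\quad x^0,\quad x^1,\quad\tilde b_{B^0},\quad\tilde b . $$
For $l\le400$ put $\K_v=\{0\}$. Lemma~\ref{schedule} shows that only $O(L)$ of these constraints are
nontrivial, and that $m-\dim\K_v$ is of order $H_{l-400}$ when $l>400$. All columns of $C_a^+$ will have the same mean. Therefore
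\begin{equation}\label{clean}
 U\alpha=G\alpha,\qquad\ip{\one}{\alpha}=\ip{b}{\alpha}=0\qquad\text{for all }\alpha\in\K_v .
\end{equation}

We now define corrected vectors $y_v$. On the spines, put $y_v=z_v$. Process the inner nodes level by level, as follows.

\bigskip
\noindent\textsc{Selecting the batch of an inner node $v$}

\nopagebreak\smallskip
\noindent\fbox{\parbox{0.96\textwidth}{
\begin{enumerate}
\item \emph{Form the residual.} Let $f_v=\eta\omega_v\one_{D_v}+f$, where $f=w_{v^-}\one_{C_{v^-}^+}$ if $v^-$ is inner,
$f=0$ if $v^-$ is the root, and $f=z_{v^-}-x^k$ if $v^-$ is another node of the spine of $B^k$. Define $n_v$ by
$$U(y_{v^-}+\eta\omega_v\one_{D_v})=Gf_v+n_v.$$
\item \emph{Absorb.} Write $Gf_v=G\alpha_v+\xi_v$ with $\alpha_v\in\K_v$ and $\xi_v\perp G\K_v$.
\item \emph{Cancel.} Select the columns $u_i=g_i+\mu_v$, $i\in C_v^+$, where $\mu_v=-(\xi_v+n_v)/(w_v|C_v^+|)$.
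\item \emph{Update.} Put $y_v=y_{v^-}+\eta\omega_v\one_{D_v}-\alpha_v+w_v\one_{C_v^+}$.
\end{enumerate}}}
\bigskip

By \eqref{clean}, every inner node satisfies
\begin{equation}\label{residual}
 Uy_v=w_v\,G\one_{C_v^+},\qquad\ip{\one}{y_v}=\ip{\one}{z_v},\qquad\ip{b}{y_v}=\ip{b}{z_v}.
\end{equation}

\begin{proposition}[Cancellation]\label{cancel}
Whp every inner node satisfies $\|\mu_v\|\le\La^{0.45}$ and $\|\alpha_v\|_\infty\le\La^{0.52}\omega_v$, and
$y_v=(1+o(1))z_v$ in every coordinate.
\end{proposition}

\begin{proof}
Use induction on the level $l$ of $v$. The fixed vector $f_v$ has $O(H_{l-1})$ nonzero entries, each of size $O(\omega_v/\gamma)$.
For heads this follows from \eqref{regular}. Its support is disjoint from $E_v$, so Lemma~\ref{absorb} gives
\begin{equation}\label{alpha}
 \|\alpha_v\|_\infty\lesssim\La^{0.51}r^{-199.5}\,\omega_v/\gamma,\qquad\|\xi_v\|\lesssim r^{201}H_l\,\omega_v/\gamma .
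\end{equation}
The first bound is at most $\La^{0.52}\omega_v$.

The vector $n_v$ is a combination of means. By \eqref{given} and the induction hypothesis, the columns of $D_v$ contribute
$O(\eta\omega_vH_{l-1}\La^{2.01})$ to its norm. For a head with $l\ge2$, the term $z_{v^-}-x^k$ contributes a further
$O(\La^{0.01}H_{l-1}\omega_v/\gamma)$. Since $|C_v^+|\gtrsim H_l$, we get
$\|\mu_v\|\lesssim r^{201}/\gamma\le\La^{0.45}$. So Lemma~\ref{select} applies.

It remains to compare $z_v(i)$ with the corrections $\alpha_a(i)$, where $a$ runs over the inner ancestors of $v$.
Let $\sigma=\sigma(v)$ and let $a$ have level $l'$. Then $\alpha_a(i)\ne0$ only if $i$ is in the support of the ancestor of level $l'-400$.

Suppose $i$ lies in the spine part of $z_v$. Then $z_v(i)=x_i\gtrsim H_{l'-400}$, and \eqref{alpha} gives
$$ |\alpha_a(i)|/z_v(i)\lesssim\La^{0.51}r^{-598.5}(\gamma r)^{l'-\sigma}\lesssim\La^{-0.08}(\gamma r)^{l'-\sigma}. $$
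Suppose instead that $i$ was added at an inner ancestor of level $l''\le l'-400$. Then the ratio is at most
$\La^{0.52}\eta^{-1}\gamma^{l'-l''}$. In both cases the sum over $l'$ is $o(1)$.
\end{proof}

We record one consequence of the definitions. Let $v$ be a leaf that is not deep, and let $S_v^*$ be the support of its ancestor of
level $L-400$. Then
\begin{equation}\label{big}
 y_v(i)\gtrsim\eta\gamma^{-400}\omega_v=\La^{77}\omega_v\qquad\text{for } i\in S_v^* .
\end{equation}

\section{Non-degeneracy of consecutive leaves}\label{s:nondeg}

Let $v,v'$ be consecutive leaves and put $S=W_v\cup W_{v'}$. We show that the almost null vectors supported in $S$
are essentially the combinations of $y_v$ and $y_{v'}$. We state this for pairs with $v$ in the left half of the tree. The mirror-image statement
for the right half has the same proof. Put $\sigma=\min(\sigma(v),L)$ and
$$ A_i=1+x^0_i/H_\sigma,\qquad\text{where } x_i^0=0\text{ for } i\notin B^0 . $$

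\begin{proposition}[Almost null vectors]\label{nondeg}
Whp there are $\poly$ vectors $\chi_i$, of norm at most $\La^{-0.54}$, with the following property.
Let $e\in\R^S$ and $F=\max_i|\ip{\chi_i}{Ue}|$.

{\rm(i)} If neither leaf is deep, then $e=\theta y_v+\theta'y_{v'}+e^\circ$, where
$$ |e_i^\circ|\lesssim\La^4FA_i,\qquad|\theta|\,\omega_v+|\theta'|\,\omega_{v'}\lesssim\La F . $$
If $e$ is nonnegative on the keys, one can take $\theta,\theta'\ge0$.

{\rm(ii)} Otherwise $e=\theta x^0+e^\circ$, where $|\theta|+\|e^\circ\|_\infty\le\plog\cdot F$.
\end{proposition}

\begin{proof}
\emph{Passing from $U$ to $G$.}
Let $\NN$ be the set of inner nodes within distance $2$ of an ancestor of $v$. Then $|\NN|\le5L$.
The parent of a node of $\NN$ is within distance $1$ of an ancestor of $v$. This has three consequences.
First, $\NN$ contains all inner ancestors of its nodes. Second, $E_a\subset S$ for all $a\in\NN$.
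Third, by Lemma~\ref{schedule}(iii), the set $S$ and the supports of the vectors $y_a$, $a\in\NN$, lie in
$B^0\cup B^1\cup\bigcup_{a\in\NN}C_a^+$.

Working from the leaves upward, choose numbers $\theta_a$, $a\in\NN$, and then $\theta_0,\theta_1$, such that
\begin{equation}\label{decomp}
 e=f^\circ+\theta_0x^0+\theta_1x^1+\sum_{a\in\NN}\theta_ay_a ,
\end{equation}
where $f^\circ$ sums to zero on each $C_a^+$ and is orthogonal to $x^0$ and $x^1$. This is a triangular system.
The means then cancel in $Uf^\circ$, apart from a multiple of $\nu$. By \eqref{residual},
$$ Ue\in Gf+\R\nu,\qquad\text{where } f=f^\circ+\sum_{a\in\NN}\theta_aw_a\one_{C_a^+}. $$
The vector $f$ lies in the fixed subspace spanned by $\R^S$, $x^0$, $x^1$, and the vectors $z_a$ and $\one_{C_a^+}$ for $a\in\NN$.
By Lemma~\ref{schedule}, its dimension is at most $m-H_{L+1}+O(\La^{1.01})\le m-\La^{1.09}$.
Lemma~\ref{absorb}(i) provides the vectors $\chi_i$, and $\|f\|_\infty=F$. Since $\theta_aw_a$ is the average of $f$ on $C_a^+$,
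\begin{equation}\label{theta}
 |\theta_a|\,w_a\le F,\qquad\|f^\circ\|_\infty\le2F .
\end{equation}

Fix a column $i_0\in B^0$ of rank $\lfloor H_\sigma/2\rfloor$ and a column $i_1\in B^1$ of rank $\lfloor H_1/2\rfloor$.
By \eqref{gone} and its mirror image, neither lies in $S$. By \eqref{regular}, $x_{i_0}\gtrsim H_\sigma$ and $x_{i_1}\gtrsim H_1$.

\emph{Proof of} (ii). Here $\sigma>L-400$. Every $a\in\NN$ is at most $400$ levels below its head, so
$w_a\ge\gamma^{401}H_{\sigma(a)-1}$. Also $\|y_a-x^0\|_\infty\lesssim\La^2H_{\sigma(a)-1}$, by \eqref{regular} and Proposition~\ref{cancel}.
So \eqref{decomp} and \eqref{theta} give $e=\theta x^0+\theta_1x^1+O(\plog\cdot F)$ in every coordinate, for some $\theta$.
Evaluating at $i_1$ and $i_0$ gives $\|\theta_1x^1\|_\infty+|\theta|\le\plog\cdot F$.

\emph{Proof of} (i). Let $\Theta_a$ be the sum of $\theta_{a'}$ over all $a'\in\NN$ that have $a$ as an ancestor.
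Put $\delta_a=y_a$ if $a$ is a head, and $\delta_a=y_a-y_{a^-}$ otherwise. Then
$\sum\theta_ay_a=\sum\Theta_a\delta_a$. The key $k_a$ occurs in $\delta_a$, with coefficient $w_a$, and in no other increment. Hence
\begin{equation}\label{key}
 |\Theta_aw_a-e_{k_a}|\le2F .
\end{equation}

Let $\mathcal A$ and $\mathcal A'$ be the sets of inner ancestors of $v$ and $v'$. We claim that, for suitable $\theta$ and $\theta'$,
\begin{equation}\label{flow}
 \Theta_a=\theta\,\one_{\mathcal A}(a)+\theta'\,\one_{\mathcal A'}(a)+O(F/w_a)\qquad\text{for all } a\in\NN .
\end{equation}
If $a\notin\mathcal A\cup\mathcal A'$, then $k_a\notin S$, and \eqref{flow} follows from \eqref{key}.
Together with \eqref{theta}, this shows that $\Theta_a$ equals the sum of $\Theta$ over the children of $a$ in
$\mathcal A\cup\mathcal A'$, up to an error $O(F/(\gamma\omega_a))$, whenever $a$ is not a leaf. Along a branch these errors grow
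geometrically, so their sum is dominated by the last one.

If $v$ and $v'$ have different heads, let $\theta$ and $\theta'$ be the values of $\Theta$ at these heads.
If they have the same head, let $\theta+\theta'$ be the value there, and let $\theta$ be the value at the highest node of $\mathcal A\setminus\mathcal A'$.
This proves \eqref{flow}. The bound on $\theta,\theta'$ follows from \eqref{theta}.

If $e$ is nonnegative on the keys, then $\Theta_a\ge-2F/w_a$ for all $a$, by \eqref{key}. For different heads, replace $\theta$ and $\theta'$ by
their positive parts. For a common head, replace the sum by its positive part $T$, and then move $\theta$ to the nearest point of $[0,T]$.
These changes preserve \eqref{flow}.

By Proposition~\ref{cancel}, $|\delta_a(i)|\lesssim\La^{0.52}w_a$, except that a head also carries the vector $z_{a^-}$ of its parent on the left spine.
The heads in $\NN$ have level at most $\sigma+1$. So for them $w_a\ge\gamma H_\sigma$, and $z_{a^-}$ is supported in $S_{(\sigma,0)}$.
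Inserting \eqref{flow} into \eqref{decomp} gives
$$ (e-\theta y_v-\theta'y_{v'})_i=\theta_0x_i^0+\theta_1x_i^1+O(\La^{1.6}F)\Big(1+\one_{S_{(\sigma,0)}}(i)\,\frac{x_i^0}{H_\sigma}\Big). $$
The left side vanishes at $i_0$ and $i_1$. Hence $|\theta_0|H_\sigma+|\theta_1|H_1\lesssim\La^{1.6}F$.
Since $\|x^1\|_\infty\lesssim\La^2rH_1$, the bound on $e^\circ$ follows.
\end{proof}

\section{Making the walk monotone: prices and fills}\label{s:prices}

\subsection{The values of the leaves increase}
For a leaf $v$, define its mass, its \emph{fill mass}, and its \emph{value} by
$$ M_v=\ip{\one}{y_v},\qquad
 \varphi_v=\begin{cases}\La^{1.4}H_L&\text{if $v$ is deep,}\\ \La^{1.4}\omega_v&\text{otherwise,}\end{cases}
 \qquad t_v=\frac{\ip{b}{y_v}+3\varphi_v}{M_v+\varphi_v}. $$
Inner leaves have $\omega_v\le H_L$. The mass $M_v$ is $(1+o(1))m^2$ in stages $\sigma\ge2$, and it is of order $\gamma m^2/r$ in stage $1$.
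The fill masses of consecutive leaves agree up to a factor $\plog$.

A \emph{step} is a pair of consecutive leaves, or one of the two \emph{end steps}: from $B^0$ to the first leaf, and from the last leaf to $B^1$.
In the first step we treat $B^0$ as a leaf $v$ with $W_v=B^0$, $y_v=z_v=x^0$ and $\varphi_v=0$.

\begin{lemma}\label{values}
For every step $(v,v')$ except the last one, the number
$$ \kappa=\frac{(t_{v'}-t_v)(M_v+\varphi_v)}{y_v(W_v\setminus W_{v'})+\varphi_v} $$
satisfies $1/\poly\le\kappa\le\poly$.
\end{lemma}

\begin{proof}
Put $\tau=t_v$ and $Q(a)=\ip{b-\tau\one}{z_a}+(3-\tau)\varphi_a$. By \eqref{residual},
$Q(v)=0$ and $Q(v')=(t_{v'}-t_v)(M_{v'}+\varphi_{v'})$.

Let $a$ be an inner ancestor of a leaf, of level $l$. Consider the terms of the nominal vector of the leaf that are added below $a$,
together with the term $\eta\omega_a\one_{D_a}$. By \eqref{given}, they contribute $O(\gamma\omega_aH_{l+1})=o(\omega_aH_l/R)$ to $Q$.
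We call these terms \emph{minor}. The same estimate and \eqref{given} locate the values. A leaf has value
$O(\gamma r^{-3})$ in the left stages $\sigma\ge2$, value $1+k/R+o(1/R)$ below the inner node $(1,k)$, and value
$10-O(\gamma r^{-3})$ in the right stages $\sigma\ge2$.

\emph{Case 1: the branches of $v$ and $v'$ part at two inner siblings $a,a'$ of level $l\ge2$.}
The fill masses are equal, and so are the terms added above level $l$. Both batches have heights $3+O(\e')$.
The definition of $w_a$ makes $(w_{a'}-w_a)(3-\tau)\gtrsim\omega_a/R$. All other terms are minor. So
$Q(v')-Q(v)$ is of order $\omega_aH_l/R$.

The denominator of $\kappa$ contains the weight $w_a$ of the key $k_a$.
No column of $W_v\setminus W_{v'}$ was added above level $l$, so the denominator is at most $\poly\cdot\omega_a$. The claim follows.

In the remaining cases the denominator lies between $1$ and $\poly$, and $Q(v')\le\poly$. So it is enough to show that $Q(v')\ge1$.

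\emph{Case 2: the branches part at the root.} The values located above differ by at least $1/(2R)$.

\emph{Case 3: $v$ has left stage $\sigma+1$ and $v'$ has left stage $\sigma\ge2$.}
The batch of the head of $v'$ adds an amount of order $\gamma H_{\sigma-1}H_\sigma$ to $Q$. Everything else is smaller.
The inner terms of $z_v$ contribute $O(\gamma H_\sigma H_{\sigma+1})$, and the other inner terms of $z_{v'}$ are minor.
By \eqref{given}, the columns that leave the spine part contribute
$O(\La^{0.01}H_{\sigma-1}^{3/2}+\gamma r^{-3}H_{\sigma-1}^2)$.
The fill masses are equal unless $\sigma\le L-400$. In that case they are at most $\La^{1.4}H_L$, while
$\gamma H_{\sigma-1}H_\sigma\ge\La^{1.7}H_L$.

The passage between two right stages is the mirror image. There, the batch that is removed has height $3$, which is below $\tau$,
and the columns that join the spine part have height $10$.

\emph{Case 4: the first step.} Here $|\tau|\le m^{-0.4}$. The fill adds $(3-\tau)\La^{1.4}H_L$ to $Q$, and the
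columns that are removed contribute $O(\La^{0.01}H_L^{3/2})$.
\end{proof}

\subsection{Prices}
We now attach dual vectors to each step. Write $S$ for the union of the two supports involved. In an end step, $S$ is $B^0$ or $B^1$.

\begin{lemma}[Prices]\label{prices}
{\rm(i)} For each step $(v,v')$ except the last one, there is a vector $\pi$ with $\|\pi\|\le\poly$ such that
$$ \ip{\pi}{u_i}=b_i-t_{v'}+\kappa\,\one_{W_v\setminus W_{v'}}(i)\qquad(i\in S). $$

{\rm(ii)} For each pair of consecutive leaves $v,v'$ there is a vector $\psi$ with $\|\psi\|\le\poly/\varphi_v$ such that $\ip{\psi}{u_i}=-1$ on $S$.

{\rm(iii)} For an end step between $B^k$ and the leaf $a$, there is a vector $\psi$ with $\|\psi\|\le\poly$ such that $\ip{\psi}{u_i}=-1$ on $W_a$ and
$\ip{\psi}{u_i}=M_a/x^k(B^k\setminus W_a)$ on $B^k\setminus W_a$.
\end{lemma}

\begin{proof}
Given $\rho\in\R^S$, a vector of norm at most $N$ with inner products $\rho_i$ exists if and only if
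$|\ip{\rho}{e}|\le N\|Ue\|$ for all $e\in\R^S$. For the vector $\rho$ in (i), the definitions of $t_v$, $t_{v'}$ and $\kappa$ give
\begin{equation}\label{consistent}
 \ip{\rho}{y_{v'}}=-\varphi_{v'}(3-t_{v'}),\qquad\ip{\rho}{y_v}=-\varphi_v(3-t_{v'}+\kappa).
\end{equation}
In an end step, the prescribed vectors in (i) and (iii) are therefore orthogonal to $x^k$, and \eqref{smin} applies.

For two leaves we use Proposition~\ref{nondeg}, noting that $F\le\|Ue\|$. If one of the leaves is deep, then $\|e\|_1\le\poly\cdot F$ and we are done.
Otherwise $\|e^\circ\|_1\le\poly\cdot F$ and $|\theta|+|\theta'|\le\poly\cdot F/\varphi_v$. Now (ii) follows from $M_v,M_{v'}\le\poly$, and
(i) follows from \eqref{consistent}.
\end{proof}

\subsection{Fills}
Fix a leaf $v$ and put $V=(G\K_v)^\perp$. Its dimension is of order $H_{L-400}$, which lies between $\La^{1.5}$ and $C\La^{1.501}$.
The leaf takes part in two steps, and these carry at most four vectors $\pi$ and $\psi$. All four lie in $V$. Indeed,
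$E_v$ is contained in the supports of both neighbors of $v$, and \eqref{clean} applies. Let $M$ multiply the span of these vectors by $\e$
and fix its orthogonal complement.

For an inner leaf, the residual $Uy_v$ is the Gaussian vector in \eqref{residual}. For a spine leaf it is $U(z_v-x^k)$, which is a Gaussian vector plus a combination
of means of norm $O(\La^{0.01}H_L^2)$. In both cases the Gaussian part is independent of $G|_{\K_v}$, and its standard deviation is
$O(\La^{-1.4}\varphi_vH_L^{1/2})$. Absorbing this part by Lemma~\ref{absorb} gives $\alpha\in\K_v$ such that, whp,
\begin{equation}\label{lastabsorb}
 \|\alpha\|_\infty\lesssim\La^{-1.09}\varphi_v,\qquad\|Uy_v-G\alpha\|\le\varphi_v .
\end{equation}

Let $\pi$ be the price of the step that ends at $v$. The \emph{fill} $\Phi_v$ consists of $N=\lceil\La^{1.8}\rceil$ columns
$$ u_j=-(Uy_v-G\alpha)/\varphi_v+Mg_j,\qquad\text{with heights uniform within $\e'$ of } t_v+\ip{\pi}{u_j}. $$
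If $\lambda$ is one of the four vectors above, then whp
\begin{equation}\label{fillvalue}
 \ip{\lambda}{u_j}=-\ip{\lambda}{Uy_v}/\varphi_v+O(\e\La\|\lambda\|).
\end{equation}
By \eqref{consistent}, the heights are $3+O(\e\cdot\poly)$, so Lemma~\ref{select} applies.

For a step $(v,v')$ other than the last, define the reduced costs $\red_i=b_i-t_{v'}-\ip{\pi}{u_i}$.
Take $C_1$ large. Then Lemmas~\ref{values} and~\ref{prices}, with \eqref{consistent} and \eqref{fillvalue}, give
\begin{equation}\label{reduced}
 \red_i=0\ \text{ on } W_{v'},\qquad|\red_i|\le\e'\ \text{ on }\Phi_{v'},\qquad
 \red_i\le-\kappa/2\ \text{ on }(W_v\setminus W_{v'})\cup\Phi_v .
\end{equation}
Similarly, for each leaf $v$ and for the vector $\psi$ of either of its two steps,
\begin{equation}\label{psi}
 \ip{\psi}{u_j}\ge M_v/(2\varphi_v)\qquad(j\in\Phi_v).
\end{equation}
The \emph{working set} of the leaf is $T_v=W_v\cup\Phi_v$.

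\begin{lemma}[Interior point]\label{interior}
Whp the following hold for every leaf $v$.

{\rm(i)} There is a vector $\bar y$ supported on $T_v$ such that $U\bar y=0$, $\bar y(W_v)=M_v$, $\bar y(\Phi_v)=\varphi_v$, and $\bar y_i\ge\varphi_v/\poly$ for all $i\in T_v$.

{\rm(ii)} Every $\lambda\in\R^m$ satisfies $\|\lambda\|\le\e^{-1}\poly\cdot\max_{i\in T_v}|\ip{\lambda}{u_i}|$.
\end{lemma}

\begin{proof}
Let $g_j'$ be the projection of $g_j$ onto $V$, for $j\in\Phi_v$. Since $N\ge\La^{0.2}\dim V$, a standard net argument shows that whp,
for all $\lambda\in V$ and all $a\in\R$,
\begin{equation}\label{net}
 \sum_{j\in\Phi_v}|\ip{\lambda}{g_j'}-a|\ge cN\|\lambda\| .
\end{equation}

(i) Taking $a=0$, we see that the set $\{\sum\xi_jg_j':|\xi_j|\le1/2\}$ contains the ball of radius $cN/2$ in $V$. Whp this ball contains $-\sum g_j'$.
So there are weights $q_j$ of order $\varphi_v/N$ with $\sum q_j=\varphi_v$ and $\sum q_jg_j'=0$. We choose them as functions of the $g_j'$.
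Then $\sum q_jMg_j=G\alpha'$ for some $\alpha'\in\K_v$. The components of the $g_j$ in $G\K_v$ are independent of the weights, so Lemma~\ref{absorb} gives
$$ \|\alpha'\|_\infty\lesssim\La^{0.51}\varphi_v(N\dim V)^{-1/2}\lesssim\La^{-1.14}\varphi_v . $$
Put $\bar y=y_v-\alpha-\alpha'+q$. Then $U\bar y=0$.

On $E_v$ we have $y_v(i)\gtrsim\varphi_v/\La$. For a deep leaf this holds because $x_i\gtrsim H_{L-400}$ there, and for other leaves it follows from \eqref{big}.
By \eqref{lastabsorb}, the corrections $\alpha$ and $\alpha'$ are negligible in comparison. Finally, $y_v\ge\varphi_v/\poly$ on all of $W_v$.

(ii) Suppose that $|\ip{\lambda}{u_i}|\le1$ on $T_v$. By \eqref{clean} and Lemma~\ref{absorb}(i), the component of $\lambda$ in $G\K_v$ has norm at most $\poly$.
Let $\lambda'$ be its component in $V$. Then all the numbers $\ip{M\lambda'}{g_j'}$ lie within $\poly$ of a common value.
By \eqref{net}, $\|M\lambda'\|\le\poly$.
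\end{proof}

\section{Bounding the complexity via small faces}\label{s:complexity}

Let $v_1,\dots,v_K$ be the leaves in order, where $K=R^L$. Put $T_0=B^0$, $T_j=T_{v_j}$ for $1\le j\le K$, and $T_{K+1}=B^1$.

\bigskip
\noindent\textsc{Solver for (LP)}

\nopagebreak\smallskip
\noindent\fbox{\parbox{0.96\textwidth}{
\begin{description}
\item[Phase-I] Form the initial basis $B^0$ as in Section~\ref{s:ends}.
\item[Planning] Compute $B^1$. Select the batches, compute the prices of least norm, and select the fills.
\item[Phase-II] For $j=0,\dots,K$, pivot along a monotone path, found by Theorem~\ref{kalai}, from the current vertex to the optimum of the face $P(T_j\cup T_{j+1})$.
\end{description}
Report failure if a selection fails, if one of the bounds used in the analysis fails, or if the final basis is not optimal.}}
\bigskip

\begin{theorem}\label{main precise}
Let $d\ge C$ and $n\ge d^C$. With probability at least $1-1/d$, \textsc{Solver for (LP)} reaches the optimal basis after at most
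$$ 2^L\,d\,\exp(\log^{0.91}d) $$
pivots, where $L=O(\log d/\log\log d)$. Every pivot is strictly improving, and the expected running time is polynomial in $n$.
\end{theorem}

Two facts are needed: the faces are small, and the optimum of each face lies in the next one.

\subsection{The faces are small}

\begin{proposition}\label{small}
Whp each face $P(T_j\cup T_{j+1})$ has dimension at most $2N$. All but $\plog$ of its defining inequalities are jointly redundant.
\end{proposition}

\begin{proof}
The set $T_j\cup T_{j+1}$ consists of $S$, which has at most $d$ columns, and at most two fills. This bounds the dimension.

In each case below we name a set of \emph{big} columns, which omits only $\plog$ columns of $T_j\cup T_{j+1}$ and contains no key or fill column.
We then take any $e$ supported in $T_j\cup T_{j+1}$ that satisfies $Ue=0$ and $\ip{\one}{e}>0$ and is nonnegative outside the big set. We show that $e$ is positive on the big set.

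\emph{Two leaves $v,v'$.} By symmetry, assume that $v$ is in the left half. The equation $\ip{\psi}{Ue}=0$ and \eqref{psi} give
\begin{equation}\label{thin}
 e(S)\ge\frac{M_v}{2\varphi_v}\,e(\Phi_v)+\frac{M_{v'}}{2\varphi_{v'}}\,e(\Phi_{v'}).
\end{equation}
It follows that $e(S)>0$, and we rescale so that $e(S)=M_v$.

Apply Proposition~\ref{nondeg} to $e_S$. The vectors $\chi_i$ do not depend on the $g_j$ of the fills, so whp $|\ip{\chi_i}{u_j}|\le1$ for all fill columns.
Since $Ue_S=-\sum_{j\notin S}e_ju_j$, inequality \eqref{thin} gives
$$ F\le e(\Phi_v\cup\Phi_{v'})\lesssim\La^{0.3}(\varphi_v+\varphi_{v'}). $$

Suppose that neither leaf is deep. The big set is $S_v^*\cap S_{v'}^*$. Here $\omega_{v'}\le\omega_v\lesssim\La^{0.2}\omega_{v'}$ and $\omega_v\le\La^{-79}H_\sigma$.
We obtain $e_S=\theta y_v+\theta'y_{v'}+e^\circ$ with $\theta,\theta'\ge0$ and $|e_i^\circ|\lesssim\La^6\omega_vA_i$.
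Since $\sum_{i\in S}A_i\lesssim m^2/H_\sigma$, we have $\|e^\circ\|_1=o(M_v)$. Hence $\theta+\theta'\gtrsim\La^{-0.3}$.

On a big column, both $y_v(i)$ and $y_{v'}(i)$ are at least $\La^{70}\omega_vA_i$. Indeed, if $i$ lies in the spine part of the leaf, then its
weight is $(1+o(1))x_i\gtrsim H_\sigma A_i$. Otherwise $A_i\lesssim\La^{2.1}$ by \eqref{regular}, and \eqref{big} applies. So $e_i>0$.

Suppose next that one of the leaves is deep. Then $F\le\plog$, so $e_S=\theta x^0+O(\plog)$ in every coordinate. The normalization forces $\theta=1+o(1)$.
The big set consists of the columns of $B^0\cap S$ with $x_i\ge\La^C$, for a large enough $C$. By \eqref{regular}, only $\plog$ columns of $S$ are not big.

\emph{An end step between $B^k$ and a leaf $a$.} The big set consists of the columns of $W_a$ with $x_i\ge\La^C$.
As before, Lemma~\ref{prices}(iii) and \eqref{psi} let us rescale so that $e(W_a)=M_a$. The columns outside $W_a$ then have total weight at most $\plog$.

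Choose $\theta$ so that $f=(e-\theta x^k)_{W_a}$ is orthogonal to $x^k$. Then
$$ Gf\in-\sum_{j\notin W_a}(e_j-\theta x_j^k)\,u_j+\R\nu . $$
Apply Lemma~\ref{absorb}(i) to the space of vectors on $W_a$ that are orthogonal to $x^k$. Each column $j$ in the sum is a Gaussian vector, whose $g_j$ is independent of the $\chi_i$, plus a
vector of norm $O(\La^{0.01})$. So $|\ip{\chi_i}{u_j}|\le1$ whp, and $\|f\|_\infty\le\plog\cdot(1+|\theta|)$.
The normalization again forces $\theta=1+o(1)$, and $e$ is positive on the big set.
\end{proof}

\subsection{The optimum moves forward}

\begin{proposition}\label{forward}
Whp, for each $j=0,\dots,K$, the optimum of $P(T_j\cup T_{j+1})$ lies in $P(T_{j+1})$.
\end{proposition}

\begin{proof}
In the last step, the columns of $B^1$ have height $10$ and those of the fill have height less than $4$. So the optimum is the vertex with support $B^1$.

Consider any other step $(v,v')$, and write $\varphi=\varphi_{v'}$. The face $P(T_{v'})$ is nonempty by Lemma~\ref{interior}.
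Let $t^\circ$ be its optimal value. By duality there is a vector $\pi^\circ$ such that
$$ \red_i^\circ:=b_i-t^\circ-\ip{\pi^\circ}{u_i}\le0\qquad(i\in T_{v'}). $$
We show that $\pi^\circ$ is close to $\pi$.

For $y\in P(T_{v'})$ we have $\ip{b}{y}-t_{v'}=\sum y_i\red_i$. By \eqref{psi}, we also have $y(\Phi_{v'})\le2\varphi/M_{v'}$.
So \eqref{reduced} gives $|t^\circ-t_{v'}|\le2\e'\varphi/M_{v'}$. For the vector $\bar y$ of Lemma~\ref{interior}, it follows that
$$ \sum_i\bar y_i\,\red_i^\circ=\sum_i\bar y_i\,\red_i-(t^\circ-t_{v'})(M_{v'}+\varphi)\ge-5\e'\varphi . $$
All terms on the left are nonpositive, and $\bar y_i\ge\varphi/\poly$. Hence $|\red_i^\circ|\le\e'\poly$ on $T_{v'}$, and so
$|\ip{\pi^\circ-\pi}{u_i}|\le\e'\poly$ there. Lemma~\ref{interior}(ii) gives $\|\pi^\circ-\pi\|\le(\e'/\e)\,\poly$.

All the columns involved have norm at most $\poly$ whp. Choose $C_2$ large enough. Then \eqref{reduced} and Lemma~\ref{values} give
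$\red_i^\circ\le-\kappa/4<0$ for every column of $T_j\setminus T_{j+1}$. So $(\pi^\circ,t^\circ)$ is dual optimal for the larger face too,
and no optimum of that face uses these columns.
\end{proof}

\subsection{The total number of pivots}
By Proposition~\ref{forward}, each round of Phase-II starts at a vertex of its face, and the last round ends at $B^1$.
By Proposition~\ref{small} and Theorem~\ref{kalai}, the expected length of the path found in one round is at most
$$ \exp(C\sqrt N\log\La)=o\big(\exp(\La^{0.91})\big). $$
We search for this path before pivoting. We repeat the search, at most $\La^2$ times, until the length is at most $\exp(\La^{0.91})$. This succeeds whp.
An edge of a face is an edge of $P$, and the objective is generic, so every pivot is a strictly improving pivot on $P$.
The number of rounds is
$$ R^L+1=2^Lm/H_L+1\le2^Ld . $$

In the model, all our estimates hold together with probability $1-O(m^{-9})$. Proposition~\ref{model} turns this into a true failure probability of $O(m^{-2})$.
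To this we add the probability $O(d/\sqrt n)$ that $B^1$ is not optimal for (LP). The total is less than $1/d$.

The basis $B^1$ can be computed in expected polynomial time, for instance by the method of \cite{Ver}.
The rest of the planning is linear algebra and rejection sampling. This proves Theorem~\ref{main precise}, and with it Theorem~\ref{main}. \qed

\appendix
\section{Proof of Proposition~\ref{model}}\label{a:model}

Here $u_i$ denotes the columns before the change of coordinates. Put $\Sigma=(I+pp^{\mathsf T})^{-1}$, and let $\Pi_x$ be the orthogonal projection onto $x^\perp$.
If $(u,\beta)$ is standard Gaussian, then $\beta-\ip{p}{u}$ is $N(0,1+\|p\|^2)$. Given that it equals $a$, the vector $u$ is $N(-a\Sigma p,\Sigma)$.
This proves (a), with $\nu=-(h/10)\Sigma^{1/2}p$.

\subsection{The initial basis}
The null vector $x$ of an $m\times d$ Gaussian matrix is uniformly distributed in direction. Given $x$, the matrix is distributed as $G'\Pi_x$, where $G'$ is standard Gaussian.
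Conditioned on being positive, $x$ is proportional to a vector of independent half-normal variables. So $x^0$ is regular whp, by Chernoff's bound.

Put $\tilde b_i=10(\beta_i-\ip{p}{g_i'})/h$ and apply the first paragraph to $(g_i',\beta_i)$. This gives (b) for $B^0$, with
$\zeta=10\ip{p}{G'x^0}/(h\|x^0\|^2)$. The further conditioning on $\ip{\beta}{x^0}>0$ at most doubles probabilities.
The algorithm recovers $G'$ by sampling the vector $G'x^0$, which is independent of the columns. It treats $B^1$ in the same way.

\subsection{Change of variables for the optimal basis}
By Wendel's formula \cite{Wen}, the columns defining $B^1$ whp contain the origin in their convex hull. Put $t=h/\sqrt{1+\|p\|^2}$.
Let $\phi$ and $\Psi$ be the standard normal density and distribution function. A fixed $d$-set of columns is optimal if and only if its convex hull
contains the origin and all other columns satisfy $\beta_j\le h+\ip{p}{u_j}$. Given the $d$-set, the second event has probability $\Psi(t)^{n'-d}$.

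So $t<10\sqrt\La$ has probability at most $\binom{n'}{d}\Psi(10\sqrt\La)^{n'-d}$, which is negligible for $n\ge d^C$.
Moreover $h\le\max_j\beta_j\le2\sqrt{\log n}$ with probability at least $1-1/n$.

We now use a change of variables of Blaschke type, as in \cite{B87,ST,Ver}. Let $U$ be the $m\times d$ matrix of the basis, and let $x$ be the barycentric
coordinates of the origin, so that $\sum x_i=1$. Let $J$ be the absolute determinant of $U$ with a row of ones added.
Passing from $\beta$ to $(h,p)$ has Jacobian $J$. The affine map $x\mapsto Ux$ has Jacobian proportional to $J$, so conditioning on $Ux=0$ contributes another factor $J$.
Completing the square shows that, given $(h,p,x)$, the matrix $U$ has the law of
$$ (G'+\mu\one^{\mathsf T})\Pi_x,\qquad\mu=-h\Sigma p, $$
reweighted by $J^2$. Here the columns of $G'$ are independent $N(0,\Sigma)$ vectors. Without the reweighting, this is (b) for $B^1$.

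We have $J=|\det(U|_{x^\perp})|/\|x\|$. Choose an orthonormal basis of $x^\perp$ whose first vector is parallel to $\Pi_x\one$.
Then, before the reweighting,
$$ J^2=\|x\|^{-2}\det\Sigma\cdot X_0X_1\cdots X_{m-1}. $$
The factors are independent, and $X_k$ is $\chi^2$ with $k$ degrees of freedom for $k\ge1$. The factor $X_0$ is a noncentral $\chi^2$ variable with $m$ degrees of freedom and mean
$m+t^2\|p\|^2(d-\|x\|^{-2})$. Hence
$$ \E J^4/(\E J^2)^2\le3\prod_{k<m}(1+2/k)\lesssim m^2 . $$
By the Cauchy--Schwarz inequality, the reweighting raises a probability $\delta$ to at most $Cm\sqrt\delta$.

\subsection{The optimal vertex is regular}
We collect the factors in the joint density. The $d$ columns contribute $\phi(t)^d(1+\|p\|^2)^{-d/2}$. The density of $Ux$ at zero is proportional to
$$ \|x\|^{-m}(1+\|p\|^2)^{1/2}\exp\big(-t^2\|p\|^2/(2\|x\|^2)\big). $$
There remain $\E J^2$, $\Psi(t)^{n'-d}$, and $dh=(1+\|p\|^2)^{1/2}dt$. Substitute $p=\|x\|q$. Given $t$, the density of $(x,q)$ on the product of the simplex
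and $\R^m$ is then proportional to
$$ Y\cdot(1+\|x\|^2\|q\|^2)^{-d/2}\,e^{-t^2\|q\|^2/2},\qquad Y=\frac{m+t^2\|q\|^2(d\|x\|^2-1)}{\|x\|^2}. $$
Here $1\le Y\le d^2(1+t^2\|q\|^2)$. Without the factor $Y$, the variable $t^2\|q\|^2$ is stochastically dominated by a $\chi^2$ variable with $m$ degrees of freedom.
By the Cauchy--Schwarz inequality we may therefore drop $Y$ when proving that an event holds whp. In particular, $\|q\|^2\le2m/t^2=o(d)$ whp.

Fix such a $q$. The law of $x$ is now the uniform law, reweighted by the factor $(1+\|x\|^2\|q\|^2)^{-d/2}$. This factor is at most $1$, it decreases in $\|x\|$, and its mean is $e^{-o(d)}$.
Because it decreases, the bound $\|x\|^2\le4/d$ holds whp, as it does under the uniform law. This gives $\|p\|^2\le8/t^2$, so $\|p\|\lesssim1/h$ and $\|\nu\|\lesssim1$.

Let $X=\Gamma x$, where $\Gamma$ is an independent Gamma variable of shape $d$. Without the reweighting, the $X_i$ are independent standard exponential variables.
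Events of probability $e^{-cd}$ remain negligible after the reweighting. So whp
\begin{equation}\label{macro}
 \Gamma\le2d,\qquad\|X\|^2\le16d,\qquad\#\{i:X_i\le1\}\ge d/2,\qquad\sum_{X_i>1}X_i\ge d/2 .
\end{equation}
Up to a constant, the logarithm of the density of $X$ is
$$ -\sum_i X_i-\frac d2\log\Big(1+\|q\|^2\|X\|^2\big/\big(\textstyle\sum_i X_i\big)^2\Big). $$
On the region where $\sum X_i\ge d/3$ and $\|X\|^2\le17d$, its derivative in $X_i$ is at most $-1/2$. On the same region, the derivative is at least $-2$ when $X_i\le1$.

Shifting one coordinate down by $\La^2$ now shows that whp $\max X_i\le\La^2$. Next, condition on the set $\{i:X_i\le1\}$ and on all coordinates outside it,
consistently with \eqref{macro}. Given the other coordinates, each coordinate in this set has a density on $[0,1]$ between $e^{-2}$ and $e^2$.
So, for $\delta\le e^{-2}$, the number of coordinates below $\delta$ lies stochastically between two binomial variables with means of order $\delta d$.
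By Chernoff's bound, whp the $j$-th smallest coordinate of $X$ is of order $j/d$ for all $\La^{1.05}\le j\le cd$.
Since $x^1=m^2X/\Gamma$, the vertex $x^1$ is regular. \qed

\end{document}
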